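\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\CP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Rev}{R_{\rm ev}}
\newcommand{\Rod}{R_{\rm odd}}

\title{Nonabelianization on arbitrary spectral curves}
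\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\ge 2$ with canonical bundle $K$. A Higgs bundle $(V,\Phi)$ on $\Sigma$ is the direct image of a sheaf on the curve $\det(x-\Phi)=0$ in the total space of $K$. When this curve is smooth the sheaf is a line bundle, and the fibre of the Hitchin map is a Jacobian. When it degenerates badly, line bundles no longer give even a birational picture of the fibre: the nilpotent cone has whole components which contain none.

Hitchin and Schaposnik \cite{HS} found that for the real forms $SL(m,\K)$, $SO(2m,\K)$ and $Sp(m,m)$ the line bundle is replaced by a bundle of rank $2$. Here $\det(x-\Phi)=a(x)^2$, and the spectral curve $\pi:S\to\Sigma$ is defined by $a(x)=0$. For the first group $a(x)=x^m+a_2x^{m-2}+\dots+a_m$, and by a {\it spectral bundle} we shall mean a rank $2$ vector bundle $E$ on $S$ with $\Lambda^2E\cong\pi^*K^{m-1}$. For the other two $a(x)=x^{2m}+a_1x^{2m-2}+\dots+a_m$. A spectral bundle then has $\Lambda^2E\cong\pi^*K^{2m-1}$ and carries a lift of the involution $\sigma(x)=-x$, acting on the determinant by $+1$ for $SO(2m,\K)$ and by $-1$ for $Sp(m,m)$. The result of \cite{HS} is that, if $S$ is smooth, the fibre is the moduli space of semi-stable spectral bundles.

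We determine what happens with no hypothesis on $S$, which may be singular, reducible or non-reduced.

\begin{thm}\label{main}
Let $a$ be any point of the Hitchin base and $\M_a$ the scheme-theoretic fibre over $a$ of the moduli space of Higgs bundles.
\begin{enumerate}
\item For $SL(m,\K)$, $m\ge2$, the fibre is an irreducible normal variety of dimension $3m^2(g-1)$. The stable spectral bundles form an open subset whose complement has codimension at least $2$.
\item For $SO(2m,\K)$, fix the Chern class $d$, with $|d|\le 2m(g-1)$. The semi-stable spectral bundles are dense in $\M_a$ if and only if $|d|=2m(g-1)$ or $a_m$ has only simple zeros. In that case $\M_a$ is a disjoint union of $\binom{4m(g-1)}{2m(g-1)-d}$ irreducible normal varieties of dimension $3m(2m-1)(g-1)$.
\item For $Sp(m,m)$, the fibre is reduced, of pure dimension $m(6m+1)(g-1)$, and the semi-stable spectral bundles are dense in it. It is irreducible if $a_m\ne0$.
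\end{enumerate}
\end{thm}

In particular the nilpotent cone for $SL(m,\K)$ is irreducible and normal.

The same question can be asked for any real form. Call a Higgs bundle {\it regular} if its Higgs field lies in an orbit of maximal dimension at every point of $\Sigma$. For $SL(m,\K)$ this says exactly that $E$ is a vector bundle.

\begin{thm}\label{class}
Let $G^r$ be a noncompact real form of a simply connected complex semisimple group, with simple Lie algebra $\lie g^r$. Consider the Hitchin map on the stack of semi-stable $G^r$-Higgs bundles.
\begin{enumerate}
\item The regular Higgs bundles are dense in every fibre if and only if $\lie g^r$ is one of
$$\lie{sl}(m,\K),\quad \lie{sp}(p,q),\quad \lie{so}(n,1)\ (n\ge4),\quad \lie{su}(n,1)\ (n\ge 4),\quad \lie e_{6(-26)},\quad \lie f_{4(-20)}.$$
For these groups every fibre is reduced.
\item The map is flat if and only if $\lie g^r$ is in this list, or is complex, or is $\lie{su}(p,q)$ with $p\ge 5q-2$.
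\end{enumerate}
\end{thm}

Since \cite{HS}, generic fibres have been described for further groups by Baraglia and Schaposnik \cite{BS} and by Fr\"uh and Pe\'on-Nieto \cite{FP}. The fibres for the complex group which contain those of \cite{HS} are studied in \cite{Br},\cite{BBS}. The general theories of Garc\'ia-Prada and Pe\'on-Nieto \cite{GP}, Hameister and Morrissey \cite{HM} and Fr\"uh \cite{Fr} describe the regular Higgs bundles, and Theorem \ref{class} says when these account for a dense part of every fibre. For nodal curves, degenerations of moduli spaces of symplectic bundles and of bundles with fixed determinant were studied by Faltings \cite{F2} and Sun \cite{Sun}.

Flatness for complex groups is due to Laumon, Faltings, Beilinson--Drinfeld and Ginzburg \cite{Lau},\cite{F1},\cite{BD},\cite{Gin}. From them we take the plan of degenerating to the nilpotent cone and stratifying it by the generic Jordan type of $\Phi$. For a real form the dimension of a stratum depends on the degrees of the bundles involved, and can be arbitrarily large. Our main task is to bound it using semi-stability. Inequalities of a related kind appear in Bozec's description \cite{Boz} of the semi-stable components for $GL(n,\C)$.

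\section{Higgs bundles for real forms}

Let $G^r$ be a connected real form of a complex semisimple group $G^c$, let $H\subset G^c$ be the complexification of its maximal compact subgroup, and let $\lie g=\lie h\oplus\lie m$ be the complexified Cartan decomposition. Centralizers are denoted by superscripts. We use the following results of Kostant and Rallis \cite{KR}.
\begin{itemize}
\item The $H$-invariant polynomials on $\lie m$ are freely generated in degrees $d_1,\dots,d_r\ge2$, where $r$ is the real rank. The generators define a map $\psi:\lie m\to\C^r$.
\item The orbit of $X\in\lie m$ has codimension $\dim\lie m^X=\frac12(\dim\lie g^X+\dim\lie m-\dim\lie h)\ge r$. If equality holds $X$ is called regular, and then $d\psi$ is surjective at $X$.
\item The nilpotent elements $\psi^{-1}(0)$ form finitely many orbits, and the regular ones are dense. Each nilpotent $e$ lies in an $\lie{sl}_2$-triple $(e,\xi,f)$ with $\xi\in\lie h$ and $f\in\lie m$. (We allow the zero triple.)
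\end{itemize}

A Higgs bundle is a principal $H$-bundle with a section $\Phi$ of $\lie m\otimes L$, where a representation and its associated bundle are denoted by the same letter. Normally $L=K$, but $L=K^2$ will be needed for $SO(2m,\K)$. Put $\kappa=g-1$ and $\ell=\deg L$. Let $\fM$ be the stack of all Higgs bundles and $h:\fM\to B=\bigoplus H^0(\Sigma,L^{d_i})$ the Hitchin map. A subscript $a$ denotes the fibre over $a\in B$.

For $L=K$ we also have the open substack $\fM^{ss}$ of semi-stable objects. Semi-stability is equivalent to that of the associated $G^c$-Higgs bundle \cite{GPR}. For classical groups it therefore means that $\Phi$-invariant subsheaves of $V$ have degree $\le0$. For each topological type the moduli space $\M$ is a GIT quotient and $h:\M\to B$ is proper \cite[\S2.8]{Sch}. Taking invariants is exact, so $\M_a$ is the quotient of $\fM^{ss}_a$, and flatness, reducedness, normality and irreducibility pass from the stack to the moduli space.

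Locally on the smooth stack of $H$-bundles, the cohomology of $\lie m\otimes L$ is computed by a two-term complex of vector bundles. This presents $\fM$, and then $\fM_a$, as the zero set of a section of a vector bundle on a smooth stack. The expected dimension of $\fM_a$ is
$$n_0=\chi(\lie m\otimes L)-\chi(\lie h)-\dim B .$$
Thus every component of $\fM_a$ has dimension $\ge n_0$. Where the dimension is $n_0$, the fibre is a local complete intersection and $h$ is flat. For $L=K$,
$$n_0=\kappa(\dim\lie g-\nu_0),\qquad \nu_0=\sum(2d_i-1).$$

\begin{prp}\label{reduce}
Let $\fU$ be $\fM$ or $\fM^{ss}$.
\begin{enumerate}
\item If $\fZ\subset\fU$ is closed and invariant under scaling of $\Phi$, then $\dim\fZ_a\le\dim\fZ_0$ for all $a$.
\item The map $h$ is smooth of relative dimension $n_0$ at each regular Higgs bundle, and at each point of a general fibre.
\item The map $h$ is flat on $\fU$ if and only if $\dim\fU_0\le n_0$.
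\item If the non-regular part of $\fU_0$ has dimension $\le n_0-1$, then each $\fU_a$ is reduced and its regular part is dense. If it has dimension $\le n_0-2$, then each $\fU_a$ is normal.
\end{enumerate}
\end{prp}

\begin{prf}
1. The set of points where the fibre of $\fZ\to B$ has local dimension at least a given number is closed and invariant under scaling. We claim that if it is non-empty it meets $\fZ_0$. For $\fM$, let $t\to0$ in $t\Phi$. For $\fM^{ss}$, with the topological type fixed, the image of the set in $\M$ is closed. By properness so is its image in $B$, which therefore contains $0$.

2. Suppose that $\Phi$ is generically regular and that $d\psi$ is surjective at every $\Phi(z)$. Then $d\psi$ maps the cokernel $\mathcal C$ of the deformation complex $\ad\Phi:\lie h\to\lie m\otimes L$ onto $\bigoplus L^{d_i}$, with torsion kernel. So the obstruction space $H^1(\mathcal C)$ vanishes, and $dh$ is the composition of the surjections $\mathbb H^1\to H^0(\mathcal C)\to B$. This gives smoothness, in particular at regular Higgs bundles.

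Now trivialize $L$ over an open set $U\subset\Sigma$. The evaluation map $B\times U\to\C^r$ is a submersion, so a general $a:U\to\C^r$ is transverse to $\psi$. If locally $a=\psi\circ\Phi$, then the image of $da$ lies in that of $d\psi$, and transversality says that $d\psi$ is surjective at $\Phi(z)$. For general $a$ the field $\Phi$ is also generically regular semisimple, so the same argument applies.

3. If $\dim\fU_0\le n_0$, then by 1 all fibres have dimension $n_0$. Conversely, if $h$ is flat then every component of $\fU$ dominates $B$, so by 2 has dimension $n_0+\dim B$.

4. Apply 1 to the non-regular locus. Each fibre is then Cohen--Macaulay, and smooth outside a subset of codimension $1$, respectively $2$. Now use Serre's criteria.
\end{prf}

\section{The nilpotent cone}

A semisimple element $\eta\in\lie h$ with real eigenvalues grades $\lie h$ and $\lie m$, and $\lie h_{\ge0}$ is the Lie algebra of a parabolic subgroup $Q$. Let $\fS(\eta)$ be the stack of $Q$-bundles with a section $\Phi$ of $\lie m_{\ge2}\otimes L$. It has a representable map to $\fM_0$. Just as for $\fM$, its dimension at a point is at least
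$$D=\chi(\lie m_{\ge2}\otimes L)-\chi(\lie h_{\ge0}).$$
If $\ad\Phi:\lie h_{\ge0}\to\lie m_{\ge2}\otimes L$ is generically surjective, the obstruction space vanishes and $\fS(\eta)$ is smooth of dimension $D$. We then call $n_0-D$ the {\it defect} of the point. There are only countably many such stacks. So if every point of a substack of $\fM_0$ lifts to a point of defect $\ge c$, that substack has dimension $\le n_0-c$.

There is a canonical lift. A nilpotent $\Phi$ lies generically in one orbit $H\cdot e$, and we take $\eta=\xi$ from the triple of $e$. The stabilizer of the line $\C e$ lies in $Q$, so $\Phi$ defines a reduction to $Q$ on an open set. This extends over $\Sigma$ because $H/Q$ is projective. Generic surjectivity holds since $[\lie h_{\ge0},e]=\lie m_{\ge2}$.

Each associated bundle $V$ is now filtered by subbundles $V_{\ge j}$, with graded pieces $V_j$. If $F$ is a bundle whose generic fibre is a $\xi$-stable subquotient of a representation, put
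$$\delta(F)=\deg F+\tfrac12\ell\cdot(\text{sum of the weights of $\xi$}).$$
This is additive in exact sequences, and behaves like the degree under duals and tensor products. If $\Phi^i$ induces a generic isomorphism $F\to F'\otimes L^i$, then $\delta(F)\le\delta(F')$, with equality only for an isomorphism. Apply this to $\Phi^j:V_{-j}\to V_j\otimes L^j$, where $V$ is a representation of $G^c$ which is self-dual under $H$. We obtain
\begin{equation}\label{pos}
y_j:=\delta(V_j)\ge0\qquad(j\ge1).
\end{equation}
If all $y_j$ vanish, the filtration is the weight filtration of every $\Phi(z)$, and so the Jordan type of $\Phi$ on $V$ is constant.

For a highest or lowest weight vector $v\in\lie g$, let $k(v)$ be the dimension of the $\lie{sl}_2$-module it generates. Sums over $v$ are taken over a weight basis. Since $\dim\lie h_j-\dim\lie m_{j+2}=\dim\lie h^e_j$ for $j\ge0$, Riemann--Roch gives for the canonical lift
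\begin{equation}\label{D}
D=\tfrac12\ell\sum_{v\in\lie h^e}k(v)-(\tfrac12\ell-\kappa)\dim\lie h^e+\delta(\lie m_{\ge2})-\delta(\lie h_{\ge0}).
\end{equation}
When $L=K$ the defect is therefore
\begin{equation}\label{defect}
\kappa(\nu(e)-\nu_0)+\delta(\lie h_{\ge0})-\delta(\lie m_{\ge2}),\qquad\text{where}\quad \nu(e)=\sum_{v\in\lie m^e}k(v).
\end{equation}

Other choices of $\eta$ produce large families of semi-stable objects.

\begin{prp}\label{lower}
Let $L=K$. Let $\zeta\in\lie h$ be semisimple with real eigenvalues, commuting with the triple $(e,\xi,f)$ and with its centralizer in $\lie h$. Put $\eta=\xi+\zeta$, write $\eta(v)$ for the eigenvalue of $\eta$ on $v$, and set
$$\nu(e,\zeta)=\sum_{v\in\lie m^f,\ \eta(v)<2}k(v)+\sum_{v\in\lie h^e,\ \eta(v)<0}k(v).$$
Then the image of $\fS(\eta)$ meets $\fM_0^{ss}$ in a set of dimension at least $n_0+\kappa(\nu_0-\nu(e,\zeta))$.
\end{prp}

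\begin{prf}
Take the $H$-bundle induced from $K^{-1/2}$ by the cocharacter $\xi$, with $\Phi=e$. It is polystable, since it is induced from the uniformizing $SL(2,\C)$-Higgs bundle, and it defines a point of $\fS(\eta)$. A vector of $\xi$-weight $j$ spans a copy of $K^{-j/2}$.

With the grading by $\eta$, the map $\ad e:\lie h/\lie h_{\ge0}\to(\lie m/\lie m_{\ge2})\otimes K$ has kernel $\lie h^e_{<0}$ and cokernel $\lie m^f_{<2}\otimes K$. Hence $D=\kappa(\dim\lie g-\nu(e,\zeta))$. The sections of the kernel form the tangent space to the fibre of $\fS(\eta)\to\fM_0$. By the hypothesis on $\zeta$, all $\xi$-weights in the kernel are positive, so there are no sections. The map is thus quasi-finite near our point, and semi-stability is an open condition.
\end{prf}

Note that $\nu(e,0)=\nu(e)$, since $\lie m^e$ and $\lie m^f$ are dual.

\section{Spectral data for $SL(m,\K)$}\label{SL}

Here $V$ is a symplectic bundle of rank $2m$ and $\Phi$ is symmetric and trace-free. A symmetric endomorphism of a symplectic vector space has the form $1\otimes A$ on $\C^2\otimes U$, where $A$ is a symmetric endomorphism of an orthogonal space $U$. It is regular exactly when $A$ has a cyclic vector. The characteristic polynomial of $A$ is the Pfaffian polynomial $a(x)$ of \cite{HS}.

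Since $a(\Phi)=0$, we have $V=\pi_*E$ for a sheaf $E$ on the curve $S$ defined by $a(x)=0$ in the total space of $L$. This construction of \cite{BNR} makes no demands on $S$, and neither does relative duality. Explicitly, taking the coefficient of $x^{m-1}$ gives a map
\begin{equation}\label{trace}
\pi_*\pi^*L^{m-1}\to\mathcal O_\Sigma,
\end{equation}
and composition with it identifies $\pi_*\mathcal Hom(E,\pi^*L^{m-1})$ with $V^*$. Symplectic forms for which $\Phi$ is symmetric thus correspond to perfect skew pairings $E\times E\to\pi^*L^{m-1}$. So $\fM_a$ is the stack of sheaves with such a pairing for which $\pi_*E$ is locally free and $\det(x-\Phi)=a(x)^2$.

The field $\Phi$ is regular at $z$ if and only if $V_z$ is free of rank $2$ over $\C[x]/(a(x))$. As $E$ is flat over $\Sigma$, this means that $E$ is locally free along $\pi^{-1}(z)$. The regular part of $\fM_a$ is therefore the stack of rank $2$ vector bundles with $\Lambda^2E\cong\pi^*L^{m-1}$.

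\begin{prp}\label{propSL}
Let $L=K$ or $K^2$. For every $a$, the stack $\fM_a$ is irreducible and normal of dimension $n_0=3m\kappa+\frac32m(m-1)\ell$. The sheaves which are not locally free have codimension at least $2$.
\end{prp}

\begin{prf}
The value of $n_0$ follows from Riemann--Roch. Let $\Phi$ be nilpotent of generic type $e=1\otimes A$, where $A$ has Jordan blocks $U_b$ of sizes $\lambda_b$, with $\sum\lambda_b=m$. We have $\lie h=S^2V=(S^2\C^2\otimes S^2U)\oplus\Lambda^2U$. The endomorphisms of $U_b$ which commute with $A$ are polynomials in $A$, hence symmetric. So $\lie h^e$ consists of three copies of each $\End(U_b)^A$ and four copies of each $\Hom(U_b,U_c)^A$ with $b<c$. This gives
$$\dim\lie h^e\ge3m,\qquad \sum_{v\in\lie h^e}k(v)=3\sum_b\lambda_b^2+4\sum_{b<c}\lambda_b\lambda_c=3m^2-2\sum_{b<c}\lambda_b\lambda_c .$$

Next, $\lie m\oplus\C=\Lambda^2V$ and $\delta(S^2V_j)-\delta(\Lambda^2V_j)=2y_j$. Hence $\delta(\lie h_{\ge2})-\delta(\lie m_{\ge2})=2\sum_{j\ge1}y_j$. Also $\delta(\lie h_0)=0$, while from $\lie h_1=\bigoplus_{j\ge1}V_j\otimes V_{1-j}$ we get
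$$\delta(\lie h_1)=\sum_{j\ge1}(\rk V_{j-1}-\rk V_{j+1})\,y_j\ge0 .$$
Substituting in (\ref{D}), and using $\ell\ge2\kappa$,
\begin{equation}\label{SLdef}
n_0-D\ \ge\ \ell\sum_{b<c}\lambda_b\lambda_c+2\sum_{j\ge1}y_j .
\end{equation}
The $y_j$ are non-negative integers. So the defect is at least $2$ unless there is a single block and all $y_j$ vanish, and in that case $\Phi$ is regular. Proposition \ref{reduce} now gives everything except irreducibility.

For this it suffices to treat vector bundles, where the classical argument (see \cite{At}) works on any projective curve. For large $N$ the bundle $E\otimes\pi^*L^N$ is generated by sections. Its rank exceeds $\dim S$, so a general section vanishes nowhere. Any two bundles therefore occur in one family of extensions
\begin{equation}\label{ext}
0\to\pi^*L^{-N}\to E\to\pi^*L^{N}\otimes\Lambda^2E\to0,
\end{equation}
and this family is parametrized by a vector space.
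\end{prf}

The proposition holds equally if $a(x)$ has a term $a_1x^{m-1}$, which can be removed by translating $x$.

We can now prove part 1 of Theorem \ref{main}. The map $\M\to B$ is flat and proper, and by \cite{HS} its general fibre has dimension $3m^2\kappa$. So every fibre is non-empty of this dimension, and it is irreducible and normal by Proposition \ref{propSL}. Stable sheaves have automorphism group $\pm1$, so those which are not locally free have codimension $\ge2$ in $\M_a$.

A polystable object is an orthogonal sum of pieces of ranks $2m_i$, each either stable or of the form $W\oplus W^*$ with $W$ stable. The polynomial $a(x)$ has finitely many factorizations. A piece of the first kind depends on at most $3m_i^2\kappa$ parameters. One of the second kind depends on at most $m_i^2\kappa+1$, the dimension of a Hitchin fibre for $GL(m_i,\C)$ \cite{Lau}. For $m\ge2$ the total is at most $3m^2\kappa-2$, unless there is just one piece and it is stable. This completes the proof.

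\begin{rmk}
Codimension $2$ does occur. Take $m=2$ and $V=F\oplus F^*$, where $F$ is stable of rank $2$ with $\Lambda^2F=K^{-1}(z)$, and let $\Phi$ be the non-zero section of $\Lambda^2F\otimes K$. This Higgs bundle is stable with $y_1=1$, and equality holds in (\ref{SLdef}).
\end{rmk}

\section{Spectral data for $SO(2m,\K)$}\label{SO}

Now $V=W\oplus W^*$ with $\rk W=2m$ and $\deg W=d$. The Higgs field has skew-symmetric components $\beta:W^*\to W\otimes K$ and $\gamma:W\to W^*\otimes K$. Following \cite{HS}, we regard this as an $SL(2m,\K)$-Higgs bundle with an involution, equal to $1$ on $W$ and $-1$ on $W^*$, which changes the sign of both $\Phi$ and the symplectic form. The map (\ref{trace}) is now the coefficient of $x^{2m-1}$, which is odd under $\sigma$. So for any $S$ the data amount to a sheaf $E$ as in Section \ref{SL}, together with a lift of $\sigma$ preserving the pairing.

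We have $a_m=\pm\Pf\beta\,\Pf\gamma$. If $a_m\ne0$, the divisor $Y$ of $\Pf\gamma$ has degree $2m\kappa-d$ and is part of the divisor of $a_m$, which has degree $4m\kappa$. Thus $Y$ is locally constant on $\fM_a$ and on $\M_a$. Write $\fM_a(Y)$ and $\M_a(Y)$ for the corresponding pieces. For any $a$, including the case $a_m=0$, let $\fM_a(0)$ be the open substack on which $\gamma$ is an isomorphism.

\begin{prp}\label{propSO}
Suppose that $Y=0$, or that $a_m$ has only simple zeros. Then $\fM_a(Y)$ is irreducible and normal of dimension $n_0=3m(2m-1)\kappa$, and the sheaves which are not locally free have codimension at least $2$.
\end{prp}

\begin{prf}
For $Y=0$ we use the Cayley correspondence \cite{BGG2},\cite{HS}. The isomorphism $\gamma$ makes $W\otimes K^{-1/2}$ a symplectic bundle, and giving $\beta$ is the same as giving the symmetric $K^2$-valued Higgs field $\beta\gamma$. Its spectral curve is $S/\sigma$, because $\det(x-\Phi)=\det(x^2-\beta\gamma)$. The sheaf $E$ is the pull-back of the sheaf defined by $(W,\beta\gamma)$. So this case is Proposition \ref{propSL} with $L=K^2$.

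Now suppose the zeros of $a_m$ are simple. Over each zero $z$ there is a fixed point $\tilde z$ of $\sigma$. It is a smooth point of $S$ with local coordinate $x$, so $E$ is free of rank $2$ nearby, and the same is true in families. The fibre $E_{\tilde z}$ is the cokernel of $\Phi(z)$. Hence $\sigma$ acts on it by $-1$ if $z\in Y$ and by $+1$ otherwise.

Given a line in $E_{\tilde z}$, choose a local basis $s_1,s_2$ of eigenvectors of $\sigma$ with $s_1(\tilde z)$ in the line. Let $E'$ be the sheaf which equals $E$ away from $\tilde z$ and has local basis $x^{-1}s_1,\ xs_2$, and mark the line in $E'_{\tilde z}$ spanned by $xs_2$. A change of basis has entries which are even in $x$, so neither $E'$ nor this line depends on the choice. The pairing on $E'$ is still perfect, and $\sigma$ acts on $E'_{\tilde z}$ with the opposite sign. Repeating the construction returns $E$ with its line.

For $z\notin Y$, we have therefore identified a $\CP^1$-bundle over $\fM_a(Y)$ with one over $\fM_a(Y+z)$, preserving local freeness. The result follows by induction on $\deg Y$.
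\end{prf}

We deduce part 2 of Theorem \ref{main}. For smooth $S$, every $\M_a(Y)$ is non-empty of dimension $3m(2m-1)\kappa$ \cite{HS}. Any pair $(a,Y)$ with $a_m\ne0$ is a limit of pairs with $S$ smooth. By properness every $\M_a(Y)$ is then non-empty, and so is every fibre with $|d|\le2m\kappa$.

The subsheaves $\ker\gamma$ and $W\oplus\gamma(W)K^{-1}$ are invariant, so semi-stability gives $d\le\kappa\rk\gamma$. If $d=2m\kappa$ it follows that $\gamma$ is an isomorphism, and the case $d=-2m\kappa$ is symmetric. Thus Proposition \ref{propSO} covers all the cases in which density is asserted, with one component for each $Y$. It also shows that $h$ is flat there, which gives the dimension of these components in $\M_a$.

Conversely, let $|d|<2m\kappa$. If $\beta$ and $\gamma$ are both singular at a point $z$, the cokernel of $\Phi(z)$ has dimension $\ge4$, and $E$ is not a rank $2$ vector bundle. When $a_m=0$ such a point always exists: one Pfaffian vanishes identically, and the other is a section of a line bundle of positive degree. When $a_m\ne0$ has a multiple zero $z$, we have $0<\deg Y<4m\kappa$, so we can choose $Y$ so that both it and the residual divisor contain $z$. Then $\M_a(Y)$ is a non-empty open subset of $\M_a$ containing no spectral bundle.

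\begin{rmk}
We do not identify the Higgs bundles obtained by exchanging $W$ and $W^*$. The number $2M-4m(g-1)$ in \cite[Proposition 3]{HS} is $\deg W-\deg W^*=2d$ in our notation.
\end{rmk}

\section{Spectral data for $Sp(m,m)$}\label{Sp}

We estimate the nilpotent cone for all the groups $Sp(p,q)$ with $p\ge q\ge1$. Here $V=V^+\oplus V^-$ is an orthogonal sum of symplectic bundles of ranks $2p$ and $2q$, with $\lie h=S^2V^+\oplus S^2V^-$ and $\lie m=V^+\otimes V^-$. We have $\nu_0=q(2q+1)$. Put $s=p-q$. In contrast to Section \ref{SL}, we shall need semi-stability.

\begin{prp}\label{propSp}
The canonical lift of a semi-stable nilpotent $Sp(p,q)$-Higgs bundle which is not regular has positive defect.
\end{prp}

\begin{prf}
By the classification of nilpotent orbits \cite[Chapter 9]{CM}, the generic fibre of $V$ is a sum of blocks $\C^2\otimes U_b$, each consisting of two Jordan chains of length $\lambda_b$. Along a chain the vectors lie alternately in $V^+$ and $V^-$. If $\lambda_b$ is odd, the kernel of $e$ on the block lies in $V^{\epsilon_b}$, with $\epsilon_b=\pm1$. If $\lambda_b$ is even, it meets each of $V^\pm$ in a line, and we put $\epsilon_b=0$. Then $\sum\lambda_b=p+q$ and $\sum\epsilon_b=s$. Order the blocks by decreasing size and put $u_b=\lambda_b-1$. Let $R=\Rev+\Rod$ be the sum of the $u_b$, split according to the parity of $\lambda_b$.

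\vskip .25cm
We first evaluate (\ref{defect}). For $b\le c$, the summands of $U_b\otimes U_c$ have dimensions $\lambda_b+\lambda_c-1-2i$ with $0\le i<\lambda_c$, and their highest weight vectors alternate in parity. For odd $\lambda_c$ the alternating sum of these dimensions is $\lambda_b$. In $S^2(\C^2\otimes U_b)$, the summands with highest weight vector in $\lie m$ make up one copy of $\Lambda^2U_b$ if $\lambda_b$ is odd, and one of $S^2U_b$ if it is even. So
\begin{equation}\label{nuSp}
\nu(e)=\sum_{\lambda_b\ \rm odd}\binom{\lambda_b}2+\sum_{\lambda_b\ \rm even}\binom{\lambda_b+1}2+2\sum_{b<c}\lambda_b(\lambda_c-\epsilon_b\epsilon_c).
\end{equation}
Since $V^\epsilon_{-j}$ is dual to $V^\epsilon_j$, the rule for the degree of a tensor product gives
$$\delta(\lie h_{\ge0})-\delta(\lie m_{\ge2})=\sum_{j\ge1}y_j+\sum_{j,\epsilon}\rk V_j^\epsilon\,\bigl(\delta(V^{\epsilon}_{\ge j})-\delta(V^{-\epsilon}_{\ge j+2})\bigr).$$
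Read the last sum as a sum over a Jordan basis. It telescopes along each chain. A chain of length $\lambda$ with highest vector in $V^\epsilon$ and lowest vector in $V^{\epsilon'}$ contributes
$$\delta(V^{\epsilon'}_{\ge1-\lambda})-\delta(V^{-\epsilon}_{\ge\lambda+1})=\delta(V^{\epsilon'}_{\ge\lambda})-\delta(V^{-\epsilon}_{>\lambda}).$$
An even block thus contributes $y_\lambda\ge0$, and
\begin{equation}\label{Spdef}
n_0-D\ge\kappa(\nu(e)-\nu_0)+\sum_{j\ge1}y_j-2\sum_{\lambda_c\ \rm odd}\theta_c,\qquad \theta_c=\delta(V^{-\epsilon_c}_{>\lambda_c})-\delta(V^{\epsilon_c}_{\ge\lambda_c}).
\end{equation}

\vskip .25cm
Next we bound $\theta_c$. Write $\lambda=\lambda_c$ and $\epsilon=\epsilon_c$. For even $j>0$ the map $\Phi^j$ preserves $V^\pm$, so (\ref{pos}) refines to $\delta(V^\pm_j)\ge0$. The map $\Phi:V^{-\epsilon}_{\ge\lambda}\to V^\epsilon_{\ge\lambda+2}\otimes K$ is generically surjective. If $Z$ is its kernel, then $\delta(V^{-\epsilon}_{\ge\lambda})\le\delta(Z)+\delta(V^\epsilon_{\ge\lambda+2})$, and hence
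$$\theta_c\le\delta(Z)-y_\lambda-\delta(V^\epsilon_{\lambda+1})\le\delta(Z).$$
By semi-stability $\deg Z\le0$. The weights of $Z$ are the $u_b$ with $\lambda_b>\lambda$, each with multiplicity $1-\epsilon_b\epsilon_c$. Therefore
\begin{equation}\label{theta}
\theta_c\le\kappa\sum_{b<c}(1-\epsilon_b\epsilon_c)u_b .
\end{equation}
Two blocks of size $1$ and opposite signs satisfy the better bound $\theta_c+\theta_{c'}=-y_1\le0$. Pair off as many such blocks as possible, and call the remaining odd blocks {\it free}. Then
$$\sum_{\lambda_c\ \rm odd}\theta_c\le\kappa\Bigl(\sum_{b<c,\ c\ \rm free}u_b-\sum_{b<c}\epsilon_b\epsilon_cu_b\Bigr).$$
Insert this and (\ref{nuSp}) in (\ref{Spdef}), and use $(\sum\lambda_b)^2-(\sum\epsilon_b)^2=4pq$. The result is
$$n_0-D\ge\kappa\Gamma+\sum_{j\ge1}y_j,\qquad \Gamma=2q^2+(4s-1)q-\sum_b\binom{\lambda_b}2-\Rod-2\sum_{b<c,\ c\ \rm free}u_b .$$

\vskip .25cm
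It remains to estimate $\Gamma$. Let $n$ be the number of even blocks, $t$ the number of free blocks with $\epsilon=-1$, and $l$ the number of odd blocks of size $\ge3$. There are $s+2t$ free blocks. Those of size $1$ all have the same sign, so $l\ge t$. Let $q'\ge0$ be $q$ minus the number of pairs, so that $2q'=R+n+2t$. Let $\Gamma'$ be obtained from the formula for $\Gamma$ by replacing $q$ with $q'$. Then $\Gamma\ge\Gamma'$, with equality only if $q=q'$. We have
$$\sum_b\binom{\lambda_b}2=\binom{R+1}2-\sum_{b<c}u_bu_c,\qquad \sum_{b<c,\ c\ \rm free}u_b=(s+2t)R-\Rod-\sum_{b<c,\ \lambda_b\ \rm odd}u_c,$$
and so
$$\Gamma'=2s(n+2t)+\binom{n+2t}2+(n-2t-1)R+\Rod+\sum_{b<c}w_{bc},\qquad w_{bc}=u_bu_c+2|\epsilon_b|u_c .$$
For two odd blocks of size $\ge3$, we have $w_{bc}\ge2u_b+2u_c$. For one such block and one even block, with values $u$ and $u'$ respectively, we have $w_{bc}\ge uu'\ge u+2u'-2$. Summing,
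$$\sum_{b<c}w_{bc}\ge(2l-2+n)\Rod+2l\Rev-2nl .$$
Since $\Rev\ge n$ and $l\ge t$, we arrive at
\begin{equation}\label{Gamma}
\Gamma'\ge2s(n+2t)+\binom n2+t(2t-1)+(n-1)\Rev+2(n+l-t-1)\Rod .
\end{equation}
Every term is non-negative unless $n=0$ and $l=t>0$.

In that exceptional case $\Gamma\ge t(2t-1)-2R$. There is a free block $c$ of size $1$, and all blocks of size $\ge3$ have the opposite sign. For this $c$, (\ref{theta}) reads $\theta_c\le2\kappa R$. All weights are even, so also $\theta_c\le\sum y_j$. In (\ref{Spdef}) we may therefore use $2\theta_c-\sum y_j\le2\kappa R$ in place of $2\theta_c\le4\kappa R$. This gives $n_0-D\ge\kappa(\Gamma+2R)>0$.

In all other cases the defect is non-negative. If it vanishes, then $q=q'$, all $y_j$ are zero, and so are all the terms in (\ref{Gamma}). This leaves two possibilities: $s=0$ with one block of size $2q$, or $s>0$ with blocks of sizes $2q+1,1,\dots,1$, all of sign $+1$. For both, the count leading to (\ref{nuSp}) gives $\dim\lie m^e=q$, so $e$ is regular. The Jordan type is constant, so the Higgs bundle is regular.
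\end{prf}

Now take $p=q=m$. Reversing the sign of the form on $V^-$ makes $\Phi$ symmetric \cite{HS}. The involution of $V$ preserves this form, so as in Section \ref{SO} we obtain a sheaf $E$ with a lift of $\sigma$ which changes the sign of the pairing. A regular nilpotent Higgs field has two Jordan chains of length $2m$ at every point, so its sheaf is locally free. By Propositions \ref{propSp} and \ref{reduce}, the map $h$ is flat on $\fM^{ss}$ with reduced fibres. Part 1 of Proposition \ref{reduce}, applied to the sheaves which are not locally free, shows that spectral bundles are dense in each fibre.

If $a_m\ne0$, then $\sigma$ has finitely many fixed points, and at each of them it has eigenvalues $1$ and $-1$ on a spectral bundle $E$. For large $N$ the invariant sections of $E\otimes\pi^*K^N$ generate the invariant line at each fixed point, and the whole fibre elsewhere. A general invariant section thus vanishes nowhere. So $E$ is a $\sigma$-invariant extension (\ref{ext}), and these again form a vector space. The fibre is therefore irreducible.

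Finally, the general fibre of $\M$ has dimension $m(6m+1)\kappa$ by \cite{HS}. By flatness every fibre has this pure dimension, and Theorem \ref{main} is proved.

\section{The remaining real forms}

From now on $L=K$. By the tables of restricted roots \cite[Chapter X]{Hel}, a noncompact simple real Lie algebra has an indivisible restricted root of multiplicity one, unless it is complex or one of
$$\lie{sl}(m,\K),\ \ \lie{sp}(p,q),\ \ \lie{so}(n,1)\ (n\ge4),\ \ \lie f_{4(-20)},\ \ \lie e_{6(-26)},\ \ \lie e_{6(-14)},\ \ \lie{so}^*(4m+2),\ \ \lie{su}(p,q)\ (p>q).$$
For a complex group $\dim\fM_0=n_0$ \cite{Gin}, and the semi-stable bundles with $\Phi=0$ already have this dimension. So $h$ is flat, but the regular locus is not dense in the nilpotent cone. Sections \ref{SL} and \ref{Sp} settle the first two families in the list. Since $\lie{so}^*(6)\cong\lie{su}(3,1)$, and density implies flatness, Theorem \ref{class} follows from Proposition \ref{reduce} and the next three propositions.

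\begin{prp}
For $\lie{so}(n,1)$ with $n\ge4$, for $\lie f_{4(-20)}$ and for $\lie e_{6(-26)}$, the non-regular part of $\fM_0$ has dimension less than $n_0$.
\end{prp}

\begin{prf}
The pairs $(H,\lie m)$ are $(Spin(n),\C^n)$, $(Spin(9),\C^{16})$ and $(F_4,\C^{26})$. For $e=0$ we have $\nu(e)=\dim\lie m>\nu_0$. There are respectively one, two and two non-zero nilpotent orbits \cite[Chapter 9]{CM}. In standard coordinates $\xi=(2,0,\dots,0)$ for $Spin(n)$, and $\xi=(1,1,1,1)$ or $(4,0,0,0)$ for $Spin(9)$. For $F_4$, it is once or twice the fundamental coweight whose Levi subgroup has type $B_3$. The weights are as follows, with exponents denoting multiplicities:
$$\begin{array}{l|c|l|l|c|c}
 &\nu_0&\lie h_{>0}&\lie m_{\ge0}&\nu(e)&c\\ \hline
\lie{so}(n,1)&3&2^{n-2}&0^{n-2},\,2&3&2n-6\\
\lie f_{4(-20)}&3&1^4,\,2^6&0^6,\,1^4,\,2&11&14\\
 & &4^7&2^8&3&12\\
\lie e_{6(-26)}&8&1^8,\,2^7&0^8,\,1^8,\,2&20&20\\
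 & &2^8,\,4^7&0^8,\,2^8,\,4&8&24
\end{array}$$
Here $\nu(e)=\sum_{j\ge0}(j+1)(\dim\lie m_j-\dim\lie h_{j+2})$, and $c$ is the sum of the weights on $\lie h_{>0}$ minus the sum on $\lie m_{\ge2}$. The rows with $\nu(e)=\nu_0$ are the regular orbits.

In each case the determinants of the graded pieces are rational powers of one character of $Q$. For the exceptional algebras this is because $Q$ is maximal, and for $\lie{so}(n,1)$ they are powers of the isotropic line. So there is a number $y$ such that $\delta(F)=jy\rk F$ for $F=\lie h_j$ or $\lie m_j$. By (\ref{pos}) for the adjoint representation $y\ge0$, and if $y=0$ then $\dim\lie g^{\Phi(z)}$ is constant. The defect $\kappa(\nu(e)-\nu_0)+cy$ is thus positive unless the Higgs bundle is regular.
\end{prf}

\begin{prp}
If $\lie g^r$ has an indivisible restricted root of multiplicity one, or is $\lie e_{6(-14)}$ or $\lie{so}^*(4m+2)$ with $m\ge2$, then $\dim\fM^{ss}_0>n_0$.
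\end{prp}

\begin{prf}
By Proposition \ref{lower} we need $(e,\zeta)$ with $\nu(e,\zeta)<\nu_0$.

In the first case we use a curve singularity of $\psi^{-1}(0)$, of the kind studied by Sekiguchi \cite{Sek}. Let $\alpha$ be the root, a linear form on a Cartan subspace $\lie a\subset\lie m$. Its multiplicity is odd, so $2\alpha$ is not a root, and a general $X\in\ker\alpha$ has an orbit of codimension $r+1$. The gradients of the invariants at $X$ lie in $\ker\alpha$, so $d\psi$ is not surjective anywhere on the irreducible cone $\overline{H\cdot\ker\alpha}$. By semicontinuity of fibre dimension, this cone contains a nilpotent orbit $H\cdot e$ of codimension $\le r+1$ in $\lie m$. As $e$ is not regular, $\dim\lie m^f=r+1$.

A weight basis $v_0,\dots,v_r$ of $\lie m^f$ gives coordinates $x_i$ on the transverse slice $e+\lie m^f$. Give $x_i$ the degree $w_i=(k(v_i)+1)/2$. Then the components of $\psi$ are homogeneous of degrees $d_j$. The Jacobian minor $J_i$ which omits $x_i$ vanishes at the origin and has degree $w_i+\sum d_j-\sum w_j$.

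The slice contains regular nilpotent elements arbitrarily near $e$. At one of these, $X$ say, the kernel of $d\psi$ on the slice is a line. It is spanned both by $(\pm J_i(X))$ and by the Euler vector $(w_ix_i(X))$. Choose $i$ with $x_i(X)\ne0$ and $w_i$ minimal. Then $J_i(X)\ne0$, so $J_i$ contains a non-constant monomial in the coordinates which are non-zero at $X$. Its degree is therefore at least $w_i$, that is, $\sum w_j\le\sum d_j$. Hence
$$\nu(e,0)=2\sum w_j-(r+1)<2\sum d_j-r=\nu_0 .$$

The other algebras are of Hermitian type: $\lie m=\lie m^+\oplus\lie m^-$, and a central element $\iota\in\lie h$ acts by $\pm2$ on $\lie m^\pm$. Let $e\in\lie m^+$ be a root vector. Then $\xi$ has weights $0,1,2$ on $\lie m^+$, with $e$ spanning the weight $2$ space, and $\lie m^f=\lie m^-\oplus(\lie m^+)^\xi$. Take $\zeta=3(\xi-\iota)$, so that $\eta=4\xi-3\iota$. This is non-negative on $\lie h^e$, and on $\lie m^f$ it is less than $2$ only on $f$ and $(\lie m^+)^\xi$. So $\nu(e,\zeta)=3+\dim(\lie m^+)^\xi$.

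For $\lie e_{6(-14)}$ the weights $2,1,0$ have multiplicities $1,10,5$, giving $8<10=\nu_0$. For $\lie{so}^*(4m+2)$ we get $3+\binom{2m-1}2$, which is less than $\nu_0=m(2m+1)$ when $m\ge2$.
\end{prf}

\begin{prp}
For $SU(p,q)$ with $p>q$, we have $\dim\fM_0^{ss}\le n_0$ if and only if $p\ge5q-2$. The non-regular part of $\fM^{ss}_0$ has dimension less than $n_0$ if and only if $q=1$ and $p\ge4$.
\end{prp}

\begin{prf}
Here $V=V^+\oplus V^-$ with ranks $p$ and $q$, and $\Phi$ has components $\beta:V^-\to V^+\otimes K$ and $\gamma:V^+\to V^-\otimes K$. Again $\nu_0=q(2q+1)$, and we put $s=p-q$.

For a lower bound, write $\C^{p+q}=U\oplus A^+\oplus A^-$, where $A^+\subset V^+$ has dimension $s+1$ and $A^-\subset V^-$ has dimension $1$. Let $e$ vanish on $A^\pm$ and be a single Jordan block of size $2q-2$ on $U$, with kernel in $V^+$. Up to a scalar, let $\zeta$ be $0$ on $U$ and $\mp N$ on $A^\pm$, with $N$ large. The summands on which $\zeta$ is positive contribute nothing to $\nu(e,\zeta)$. Nor do $\Hom(U,A^+)$ and $\Hom(A^-,U)$, whose lowest weight vectors lie in $\lie h$ and highest ones in $\lie m$. We get $s+1$ from $\Hom(A^-,A^+)$, and $(q-1)(2q-1)$ from the odd powers of $f$ in $\End U$. So
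$$\nu(e,\zeta)-\nu_0=p-5q+2 .$$
By Proposition \ref{lower}, $\dim\fM^{ss}_0>n_0$ if $p<5q-2$. For $(p,q)=(3,1)$ we obtain a family of dimension $\ge n_0$ with $\beta=0$, which is not regular.

\vskip .25cm
Assume from now on that $s\ge4q-2$, and let $\Phi$ be nilpotent and semi-stable. This time we lift it using Laumon's flag $Z_i=\ker\Phi^i$, with $\eta$ acting, up to a scalar, by $-2i$ on $F_i=Z_i/Z_{i-1}$. At the generic point, the centralizer of $\Phi$ in $\End V$ preserves the flag and has dimension $\sum(\rk F_i)^2$. So $\ad\Phi$ maps the parabolic subalgebra onto its nilradical, and the defect is defined.

For a graded sheaf put $\srk F=\rk F^+-\rk F^-$, and define $\sdeg F$ similarly. Set
$$t_i=\srk F_i,\qquad T_i=\srk(V/Z_i),\qquad \Delta_i=\sdeg(V/Z_i),\qquad \tau_i=t_i+t_{i+1}=T_{i-1}-T_{i+1}.$$
Thus $T_0=s$, and $\tau_i$ counts the Jordan blocks of size $i$ with signs. Riemann--Roch and summation by parts give
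\begin{align}
D&=\kappa(\dim\lie h_{\ge0}+\dim\lie m_{\ge2})+\sum_{i<j}(t_i\sdeg F_j-t_j\sdeg F_i)\notag\\
&=\frac\kappa2\Bigl((p+q)^2+\sum_{i\ge1}t_i^2-2\Bigr)-T_1\Delta_0+\sum_{i\ge1}\tau_i\Delta_i .\label{SUD}
\end{align}

We bound $\Delta_i$ as in the proof of the Milnor--Wood inequality in \cite{BGG1}. Consider $\Phi:(V/Z_i)^\epsilon\to(V/Z_i)^{-\epsilon}\otimes K$. Its kernel $F^\epsilon_{i+1}$ is embedded by $\Phi^i$ in $Z_1\otimes K^i$, so has degree at most $2\kappa i\rk F^\epsilon_{i+1}$. Its cokernel, twisted by $K^{-1}$, is the quotient of $V$ by an invariant subsheaf, so has degree $\ge0$. Hence
$$\epsilon\Delta_i\le2\kappa\bigl(i\rk F^\epsilon_{i+1}+\rk(V/Z_{i+1})^\epsilon\bigr).$$
Let the Jordan blocks have sizes $u_b+1$, and put $R_i=\sum_{u_b\ge i}u_b$. The inequalities for $\epsilon=\pm1$ together say that
$$|\Delta_i/\kappa-T_{i+1}-it_{i+1}|\le R_i\qquad(i\ge0).$$
Insert this in (\ref{SUD}), using $2\tau_iT_{i+1}=T_{i-1}^2-T_{i+1}^2-\tau_i^2$ and $2\tau_it_{i+1}=\tau_i^2+t_{i+1}^2-t_i^2$. With $R=R_0=\rk\Phi$, we get
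\begin{equation}\label{SUdef}
\frac{n_0-D}{\kappa}\ge q(2s-1)-\bigl(|T_1|R-\tfrac12T_1^2\bigr)-\sum_{i\ge1}\bigl(\tfrac12(i-1)\tau_i^2+|\tau_i|R_i\bigr).
\end{equation}
If $R=0$ this is positive. Otherwise put $\Omega=2q-R$. Since $R=\rk\gamma+\rk\beta$ and $T_1=\rk\gamma-\rk\beta$, we have $|T_1|\le\Omega$, so the first bracket is at most $\Omega(R-\frac12)$. There are $s+\Omega$ Jordan blocks, so the final sum is at most
$$\tfrac12\sum_{b,c}\max(u_b,u_c)\le(s+\Omega-\tfrac12)R .$$
It follows that
$$n_0-D\ge\kappa\,\Omega\,(s-4q+2\Omega)\ge0,$$
which proves the first assertion.

\vskip .25cm
If $\Phi$ is generically regular, its blocks have sizes $2q+1,1,\dots,1$ and $\Omega=0$. The only inequality above which can then be strict is $\Delta_1\le2q\kappa$. So the defect is exactly $s-1$ times the length of the cokernel of $\gamma$.

Let $q=1$ and $p\ge4$. The defect is positive if $\Omega>0$. If $\Omega=0$ then $\Phi$ is generically regular, and the defect is positive when $\gamma$ has a zero. So the locus where $\gamma$ vanishes somewhere has dimension less than $n_0$. Replacing $V$ by $V^*$, the same holds for $\beta$. Where neither vanishes, $\Phi$ is regular.

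Finally let $q\ge2$. Take $V=M_1\oplus\dots\oplus M_{2q+1}\oplus\mathcal O^{s-1}$, where
$$M_i=K^{i-q-1}(c_iz),\qquad (c_1,\dots,c_{2q+1})=(2,0,\dots,0,-1,-1),$$
and $V^-$ is the sum of the $M_i$ with $i$ even. Let $\Phi$ consist of the natural maps $M_{i+1}\to M_i\otimes K$. For $1\le i\le2q$ we have $\deg(M_1\oplus\dots\oplus M_i)\le2-2q\kappa<0$, so this Higgs bundle is polystable. As $\gamma$ is surjective, the defect is zero. Near this point $\fS(\eta)$ maps injectively to $\fM_0$, since $\Phi$ determines the flag, so we have a semi-stable family of dimension $n_0$. Throughout the family the map of line bundles $F_{2q}\to F_{2q-1}\otimes K$ has a zero, for reasons of degree. There $\Phi^{2q}$ vanishes, so no member is regular.
\end{prf}

\section{Comments}

\noindent 1. The positive assertions of Theorem \ref{class} pass to the moduli space $\M$. The negative ones are proved only for the stack. A family of excess dimension may consist of strictly semi-stable objects and be contracted in $\M$, and we have not determined when this happens. Both directions of Theorem \ref{main} concern $\M$ itself.

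\vskip .25cm
\noindent 2. For $SL(m,\K)$ the Hitchin map is a flat family of normal projective varieties over the whole base. In particular the nilpotent cone is a normal degeneration of the moduli space of rank $2$ bundles with trivial determinant on a curve of genus $m^2(g-1)+1$. The moduli space of symplectic bundles on $\Sigma$, where $\Phi=0$, lies in it with codimension $m(m-1)(g-1)$. For a complex group, by contrast, the locus $\Phi=0$ is a component.

\begin{thebibliography}{99}
\bibitem{At} M.F.Atiyah, Vector bundles over an elliptic curve, {\it Proc. London Math. Soc.} {\bf 7} (1957) 414--452.
\bibitem{BS} D.Baraglia \& L.P.Schaposnik, Cayley and Langlands type correspondences for orthogonal Higgs bundles, {\it Trans. Amer. Math. Soc.} {\bf 371} (2019).
\bibitem{BNR} A.Beauville, M.S.Narasimhan \& S.Ramanan, Spectral curves and the generalised theta divisor, {\it J. Reine Angew. Math.} {\bf 398} (1989) 169--179.
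\bibitem{BD} A.Beilinson \& V.Drinfeld, Quantization of Hitchin's integrable system and Hecke eigensheaves, preprint.
\bibitem{Boz} T.Bozec, Irreducible components of the global nilpotent cone, {\it Int. Math. Res. Not.} (2022).
\bibitem{BBS} S.B.Bradlow, L.C.Branco \& L.P.Schaposnik, Orthogonal Higgs bundles with singular spectral curves, arXiv:1909.03994.
\bibitem{BGG1} S.B.Bradlow, O.Garc\'ia-Prada \& P.B.Gothen, Surface group representations and $U(p,q)$-Higgs bundles, {\it J. Differential Geom.} {\bf 64} (2003) 111--170.
\bibitem{BGG2} S.B.Bradlow, O.Garc\'ia-Prada \& P.B.Gothen, Higgs bundles for the non-compact dual of the special orthogonal group, {\it Geom. Dedicata} {\bf 175} (2015) 1--48.
\bibitem{Br} L.C.Branco, {\it Higgs bundles, Lagrangians and mirror symmetry}, DPhil thesis, Oxford (2017), arXiv:1803.01611.
\bibitem{CM} D.H.Collingwood \& W.M.McGovern, {\it Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold (1993).
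\bibitem{F1} G.Faltings, Stable $G$-bundles and projective connections, {\it J. Algebraic Geom.} {\bf 2} (1993) 507--568.
\bibitem{F2} G.Faltings, Moduli-stacks for bundles on semistable curves, {\it Math. Ann.} {\bf 304} (1996) 489--515.
\bibitem{Fr} A.Fr\"uh, The singular Hitchin fibration, cameral data, and representation theory, arXiv:2602.00274.
\bibitem{FP} A.Fr\"uh \& A.Pe\'on-Nieto, Spectral and cameral data for $U(p,q)$-Higgs bundles via central gerbe extensions, arXiv:2612.22022.
\bibitem{GP} O.Garc\'ia-Prada \& A.Pe\'on-Nieto, Abelianization of Higgs bundles for quasi-split real groups, {\it Transform. Groups} (2021), doi:10.1007/s00031-021-09658-9.
\bibitem{GPR} O.Garc\'ia-Prada, A.Pe\'on-Nieto \& S.Ramanan, Higgs bundles for real groups and the Hitchin--Kostant--Rallis section, {\it Trans. Amer. Math. Soc.} {\bf 370} (2018) 2907--2953.
\bibitem{Gin} V.Ginzburg, The global nilpotent variety is Lagrangian, {\it Duke Math. J.} {\bf 109} (2001) 511--519.
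\bibitem{HM} T.Hameister \& B.Morrissey, The Hitchin fibration for symmetric pairs, arXiv:2407.00961.
\bibitem{Hel} S.Helgason, {\it Differential geometry, Lie groups, and symmetric spaces}, Academic Press (1978).
\bibitem{HS} N.J.Hitchin \& L.P.Schaposnik, Nonabelianization of Higgs bundles, {\it J. Differential Geom.} {\bf 97} (2014) 79--89, arXiv:1307.0960.
\bibitem{KR} B.Kostant \& S.Rallis, Orbits and representations associated with symmetric spaces, {\it Amer. J. Math.} {\bf 93} (1971) 753--809.
\bibitem{Lau} G.Laumon, Un analogue global du c\^one nilpotent, {\it Duke Math. J.} {\bf 57} (1988) 647--671.
\bibitem{Sch} A.H.W.Schmitt, {\it Geometric invariant theory and decorated principal bundles}, European Math. Soc. (2008).
\bibitem{Sek} J.Sekiguchi, The nilpotent subvariety of the vector space associated to a symmetric pair, {\it Publ. Res. Inst. Math. Sci.} {\bf 20} (1984) 155--212.
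\bibitem{Sun} X.Sun, Moduli spaces of $SL(r)$-bundles on singular irreducible curves, arXiv:math/0303198.
\end{thebibliography}

\end{document}
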